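\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\q}{/\!/}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conj}{Conj}
\begin{document}
\title[Geometric equivalence in the principal series]{Geometric equivalence in the principal series of split $p$-adic groups}
\author{Claude}
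\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Baum and Plymen conjectured that a Bernstein ideal of the Hecke algebra of a reductive $p$-adic group is geometrically equivalent to the coordinate algebra of an extended quotient. They proved this, with four supplementary statements, for the principal series of $\mathrm G_2$ when $p>5$.

We prove all five statements for the principal series of every split group with connected centre, under Roche's restrictions on $p$. We also prove them, for every $p$, for the split classical groups, for $\mathrm G_2$, and for the Iwahori component of every split group.

Some hypothesis is necessary: the conjectured equivalence does not exist for a certain principal series component of a split group with root system $D_4\times D_4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conjecture of \cite{ABP1} predicts that finitely many elementary moves turn a Bernstein ideal into the coordinate algebra of an explicit variety. The reducibility of induced representations can then be read from that variety. The principal series of $\mathrm G_2$ was treated in \cite{ABP2}, by computing the ideals of Lusztig's asymptotic algebra one at a time. Here we study split groups of any rank, by a method which does not use the structure of those ideals.

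Let $F$ be a nonarchimedean local field whose residue field has order $q$ and characteristic $p$. Let $G$ be the group of $F$-points of a split connected reductive group, with split maximal torus $\mathcal T$, and let $T\subset G^\vee$ be the dual torus. Fix $\fs=[\mathcal T,\lambda]_G$. By class field theory, $\lambda$ defines a homomorphism $\hat\lambda\colon\mathfrak o_F^\times\to T$. Let $H$ be the centralizer of its image in $G^\vee$, let $\Phi$ be the root system of $(H^\circ,T)$, and put
\[
W=W^\fs=\mathrm N_H(T)/T,\qquad X=T/W,\qquad k=\cO(X).
\]
We take $\lambda$ trivial on the values of cocharacters at a fixed uniformizer. The infinitesimal character is then a map $inf.ch.\colon\Irr(G)^\fs\to X$. Let $\mathfrak R\subset X$ be the reduced subvariety on which the induced representation is reducible. The extended quotient is
\[
T\q W=\widetilde T/W,\qquad \widetilde T=\{(w,t)\in W\times T: wt=t\}.
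\]
It has a projection $\pi$ to $X$, and contains $T/W$ as the component $w=1$.

\emph{Geometric equivalence} $\asymp$ of $k$-algebras \cite{ABP1} is generated by three moves.
\begin{itemize}
\item Morita equivalence of $k$-algebras with local units.
\item Morphisms $A\to B$ of finite type $k$-algebras which are \emph{spectrum preserving with respect to filtrations}. This means that the morphism respects finite filtrations of $A$ and $B$ by ideals, and that each induced map $\phi$ of subquotients has the following property: for each primitive ideal $P$ of the target, $\phi^{-1}(P)$ lies in a unique primitive ideal, and this gives a bijection of primitive spectra.
\item Deformation of central character: passage between two specializations of a homomorphism $k\to Z(A)[\tau,\tau^{-1}]$, all of whose specializations make $A$ a unital finite type $k$-algebra.
\end{itemize}
A chain of moves determines a bijection of simple modules.

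For an irreducible closed subvariety $Y\subset T$, let $N_Y$ and $W_Y$ be its setwise and pointwise stabilizers in $W$. Let $\Phi_Y$ be the set of roots in $\Phi$ which equal $1$ on $Y$. Our hypothesis is
\begin{equation}\tag{A}
[N_Y,W_Y]\subset W(\Phi_Y)\quad\text{for every }Y.
\end{equation}

\begin{prop}\label{list}
Condition {\rm(A)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $H$ is connected. This includes the Iwahori component of every $G$. It includes every $\fs$ when $G$ has connected centre and $p$ satisfies the restrictions of \cite{Roc}.
\item[(b)] All simple factors of $G$ have type $A$ or $B$.
\item[(c)] $G=\mathrm{Sp}_{2n}(F)$ or $G=\mathrm{SO}_{2n}(F)$.
\item[(d)] $G=\mathrm G_2(F)$.
\end{enumerate}
In {\rm(b), (c)} and {\rm(d)}, both $\fs$ and $p$ are arbitrary.
\end{prop}

\noindent\textbf{Main results.} Case (d) of the next theorem, with $p>5$, is the main theorem of \cite{ABP2}.

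\begin{thm}\label{main}
Suppose that $\fs$ satisfies {\rm(A)}.
\begin{enumerate}
\item There is a geometric equivalence $\cH^\fs(G)\asymp\cO(T\q W)$, and hence a bijection $\mu\colon T\q W\to\Irr(G)^\fs$.
\item There is a flat family $\fX_\tau$, $\tau\in\C^\times$, of subschemes of $X$ such that $\fX_1$ and $\fX_{\sqrt q}$ are reduced, $\fX_1=\pi(T\q W-T/W)$ and $\fX_{\sqrt q}=\mathfrak R$.
\end{enumerate}
The equivalence can be chosen so that moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item $\mu$ has a correcting system of cocharacters;
\item $inf.ch.\circ\mu=\pi_{\sqrt q}$;
\item $\mu(T_{\rm cpt}\q W)$ is the set of tempered representations in $\Irr(G)^\fs$, where $T_{\rm cpt}$ is the maximal compact subgroup of $T$.
\end{enumerate}
\end{thm}

\begin{thm}\label{false}
For every $F$ there are a split group $G$ of rank $10$, with root system $D_4\times D_4$, and a point $\fs=[\mathcal T,\lambda]_G$, such that $\cH^\fs(G)$ is not geometrically equivalent to $\cO(T\q W)$.
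\end{thm}

\noindent\textbf{Correcting system of cocharacters.} Let $Z_0=T/W,Z_1,\dots,Z_r$ be the components of $T\q W$. Following \cite{ABP2}, a correcting system attaches to $Z_j$ a component $\{w_j\}\times Y_j$ of $\widetilde T$ above it, a unipotent class of $H$, and a cocharacter $h_j$ of $T$ depending only on that class, with $h_0=1$. For each $\tau\in\C^\times$, the rule $(w_j,t)\mapsto W\cdot h_j(\tau)t$ must define a finite morphism $\pi_\tau\colon T\q W\to X$. One requires (4), and $\pi_\tau(T\q W-T/W)=(\fX_\tau)_{\rm red}$. For connected $H$, unipotent classes and two-sided cells are interchangeable labels \cite{L1}.

\begin{rem}
A \emph{bijection} with correcting cocharacters was constructed for the principal series in \cite{ABPS1,ABPS2}. Solleveld \cite{So2} obtained a bijection with a twisted extended quotient for every Bernstein component. The equivalence of $\cH^\fs(G)$ with the noncommutative algebra $\cO(T)\rtimes W$ is also known (Theorem~\ref{known}). What is new in Theorem~\ref{main} is the equivalence with the \emph{commutative} algebra, and its compatibility with the other statements. Apart from $W=1$, the earlier cases known to us are $\mathrm{SL}_2$, $\mathrm{GL}_n$, the Iwahori components of $\mathrm{PGL}_n$ and $\mathrm{SO}_5$ \cite{ABP1}, and $\mathrm G_2$ \cite{ABP2}. In higher rank these rest on cases of Lusztig's conjecture on the asymptotic algebra, which in general needs modification \cite{BDD}.

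Theorem~\ref{false} does not conflict with the existence of a bijection of sets. We do not claim that (A) is necessary, nor that our equivalence splits cell by cell.
\end{rem}

Section 2 explains the strategy. Sections 3 and 4 concern finite type algebras, and Section 5 concerns characters of the groups $W_Y$. Theorem~\ref{main}, Proposition~\ref{list} and Theorem~\ref{false} are proved in Sections 6, 7 and 8.

\section{The strategy of the proof}

\subsection{Tempered modules}\label{temp}
Let $\Psi$ be a reduced root system. The Springer correspondence attaches to $E\in\Irr W(\Psi)$ a unipotent class $u_E$ of a complex group with roots $\Psi$. We normalize it so that the trivial representation gives the trivial class. A class $u$ has a Jacobson--Morozov cocharacter $h_u$, unique up to $W(\Psi)$, which determines $u$.

Let $\mathbb H(\Psi)$ be the graded Hecke algebra with all parameters $1$. We use the following facts \cite{KL,L2}; see also \cite{CH}.
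\begin{itemize}
\item The simple tempered $\mathbb H(\Psi)$-modules with real central character are modules $X_E$ indexed by $E\in\Irr W(\Psi)$. The central character of $X_E$ is $h_{u_E}/2$.
\item The restriction of $X_E$ to $W(\Psi)$ contains $E$ once. Its other constituents $E'$ have $u_{E'}>u_E$ in the closure order.
\item Induction from a parabolic subsystem, with zero twist, preserves temperedness. If $u_E$ is regular in a Levi subgroup and is attached to no other $E'$, then $X_E$ is induced from the Steinberg module of that subgroup.
\end{itemize}

\subsection{The crossed product}
The simple modules of $\cO(T)\rtimes W$ are
\[
[t,\rho]=\Ind_{\cO(T)\rtimes W_t}^{\cO(T)\rtimes W}(t\otimes\rho),\qquad t\in T,\ \rho\in\Irr W_t,
\]
with $(t,\rho)$ taken up to conjugacy.

\begin{thm}[known]\label{known}
There is a geometric equivalence $\cH^\fs(G)\asymp\cO(T)\rtimes W$ with the following property. If $\rho|_{W(\Phi_t)}$ contains $E$, then the representation corresponding to $[t,\rho]$ has infinitesimal character $W\cdot h_{u_E}(\sqrt q)t$, and it is tempered if and only if $t\in T_{\rm cpt}$.
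\end{thm}

The chain is
\[
\cH^\fs(G)\sim_{\rm morita}\cH_q(H^\circ)\rtimes\pi_0(H)\longrightarrow J\rtimes\pi_0(H)\longleftarrow\cO(T)\rtimes W,
\]
with a deformation of central character at $J\rtimes\pi_0(H)$. Here $\cH_q(H^\circ)$ is the affine Hecke algebra and $J$ is the asymptotic algebra. The arrows are Lusztig's \cite{L1}. For their filtrations and the resulting bijection, see \cite{KL,L1,BN} when $H$ is connected and \cite{ABPS2} in general. The Morita equivalence is due to Roche \cite{Roc} under restrictions on $p$. For all $F$ it is in \cite[\S\S1--2]{So3}, and it preserves temperedness by \cite[\S9]{So2}.

\subsection{The remaining step}
We must compare $\cO(T)\rtimes W$ with $\cO(T\q W)$. We attach a family of modules to each component of $T\q W$, so that at every point of $X$ the families give a basis of the rational Grothendieck group. Such families were used for Hochschild homology in \cite{So1}. They yield a morphism from $\cO(T)\rtimes W$ to an algebra with spectrum $T\q W$.

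This morphism need not be spectrum preserving for any filtrations. However, its matrices of multiplicities will be products of nonnegative triangular matrices. We realize each factor by a morphism of algebras, one stratum of $X$ at a time. The factorizations must respect monodromy, and this is where (A) is used.

\section{Background on finite type algebras}

\subsection{Matrices}\label{mat}
Let a group act on finite sets $S$ and $S'$. By a \emph{matrix} we mean an equivariant linear map $M\colon\Q^S\to\Q^{S'}$. Call it \emph{triangular} if there are a bijection $\beta\colon S\to S'$ and a total order on $S$ such that
\[
Ms\in\Q_{>0}\,\beta(s)+\sum_{s'>s}\Q\,\beta(s')\qquad(s\in S).
\]
Then $\beta$ is the only bijection along which all entries are nonzero, so it is equivariant. The nonzero entries generate an invariant partial order on $S$, in which distinct points of an orbit are incomparable. We may therefore order the orbits so that only points $s'$ of later orbits occur in the sum.

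Call $M$ \emph{factorable} if it is a product of triangular matrices, and \emph{positively factorable} if the factors can be chosen with nonnegative entries. A factorization determines a bijection $S\to S'$. Triangularity is preserved by direct sums, by tensor products, and by passage to the orbits of a normal subgroup.

If the group acts trivially and $|S|\ge2$, every invertible matrix is factorable. Indeed, identify $S'$ with $S$ so that the determinant is positive, and use elementary matrices.

\subsection{Algebras}
In Sections 3 and 4, $X$ is any complex affine variety and $k=\cO(X)$. In Sections 3--6, finite type algebras and their morphisms are unital and $k$-linear. Subsets of $X$ are understood to include their nonclosed points.

Let $\fp$ be a prime of $k$, with residue field $K$ and closure $V(\fp)$. Put $A[\fp]=(A\otimes_kK)/\mathrm{rad}$. Let $S_\fp(A)$ be the set of simple $A\otimes_k\bar K$-modules, with its Galois action. Restriction along $\phi\colon A\to B$ gives a matrix
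\[
M_\fp(\phi)\colon\Q^{S_\fp(B)}\to\Q^{S_\fp(A)}.
\]
Call $\phi$ \emph{semisimple at $\fp$} if the modules in $S_\fp(B)$ restrict to semisimple modules. Equivalently, $\phi$ induces a map $A[\fp]\to B[\fp]$. Call $\phi$ \emph{semisimple} if this holds at every $\fp$. Semisimple morphisms are closed under composition.

\begin{lem}\label{spread}
Given $\fp$ and finitely many algebras and morphisms, there is a dense affine open $U\subset V(\fp)$ with the following properties.
\begin{enumerate}
\item[(a)] For each of the algebras $A$, the map $A\otimes_k\cO(U)\to A[\fp]$ has nilpotent kernel. Its image $\Lambda_A$ becomes a product of matrix algebras over a connected finite \'etale Galois cover $U'$ of $U$. So the simple modules over $U$ form a finite \'etale cover of $U$.
\item[(b)] A geometric point of $U'$ above $\fq\in U$ identifies each $S_\fp(A)$ with $S_\fq(A)$. Under this \emph{specialization}, the matrices at $\fp$ and $\fq$ agree, and the Galois group at $\fq$ acts through a subgroup of $\mathrm{Gal}(U'/U)$. Morphisms semisimple at $\fp$ are semisimple at $\fq$.
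\end{enumerate}
\end{lem}
\begin{proof}
The algebras $A[\fp]$ split over a finite Galois extension of $K$. Clearing denominators gives (a). The characters of the simple modules then take values in $\cO(U')$, and the linear relations between characters which define $M_\fp(\phi)$ specialize. A morphism semisimple at $\fp$ induces $\Lambda_A\to\Lambda_B$, which gives the last assertion.
\end{proof}

\begin{lem}\label{tri}
A semisimple morphism $\phi\colon A\to B$ whose matrix at every prime is triangular is spectrum preserving with respect to filtrations. The resulting bijection is that of the triangular matrices.
\end{lem}
\begin{proof}
By Noetherian induction, $X=U_1\sqcup\dots\sqcup U_m$, with each $U_a$ as in Lemma~\ref{spread} and each $U_a\cup\dots\cup U_m$ closed. Divide the simple modules over $U_a$ into pieces, one for each Galois orbit at the generic point. Order the pieces first by $a$, and then as in \S\ref{mat}. We obtain pieces $P_1,\dots,P_n$ of $\Irr B$ and $P'_1,\dots,P'_n$ of $\Irr A$, with bijections $\beta\colon P_j\to P'_j$. For $V\in P_j$, the module $\phi^*V$ is a direct sum of at least one copy of $\beta(V)$ and of modules in later pieces.

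For $0\le j\le n$, let $I_j\subset A$ and $J_j\subset B$ be the annihilators of all pieces with index greater than $j$. Then $\phi(I_j)\subset J_j$. A module in $P'_j$, lying over $x\in U_a$, is not killed by $I_j$. To see this, lift to $A$ a unit multiple of the central idempotent of $\Lambda_A$ belonging to $P'_j$, and multiply by a function which vanishes on the later strata but not at $x$. Hence $\Irr(I_j/I_{j-1})=P'_j$, and likewise $\Irr(J_j/J_{j-1})=P_j$.

The annihilator in $I_j$ of $V\in P_j$ is that of $\beta(V)$. So $I_j/I_{j-1}\to J_j/J_{j-1}$ is spectrum preserving. Finally, $I_0$ and $J_0$ are the Jacobson radicals, which have no primitive ideals.
\end{proof}

\section{Some preparatory results}

\subsection{Factoring a morphism}
Let $A\to C$ be a morphism, and let $\Sigma\subset X$ be closed with ideal $I$. Define the \emph{cut} of $C$ along $\Sigma$ by
\[
C^\Sigma=(A/IA)\times_{C/IC}C.
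\]
It is functorial for algebras under $A$, and there are morphisms $A\to C^\Sigma\to C$. The second is an isomorphism off $\Sigma$. The kernel $IC$ of $C^\Sigma\to A/IA$ has square contained in $IC^\Sigma$. Therefore
\begin{equation}\label{cut}
C^\Sigma[\fq]=A[\fq]\quad(\fq\in\Sigma),\qquad C^\Sigma[\fq]=C[\fq]\quad(\fq\notin\Sigma).
\end{equation}

\begin{lem}\label{fact}
Let $\phi\colon A\to B$ be semisimple at $\fp$. Suppose that $M_\fp(\phi)=M_1\cdots M_r$, where $M_i\colon\Q^{S_i}\to\Q^{S_{i-1}}$ are nonnegative matrices between finite Galois sets, with no zero row or column. Then there are $n\ge1$ and subalgebras
\[
\phi(A)\subset C_1\subset\dots\subset C_r=\mathrm M_n(B),
\]
equal to $\mathrm M_n(B)$ off $V(\fp)$, such that the morphisms $A\to C_1\to\dots\to C_r$ are semisimple at $\fp$, with matrices there positive multiples of $M_1,\dots,M_r$. Here $B$ is embedded diagonally, and $n$ may be replaced by any multiple.
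\end{lem}
\begin{proof}
Let $L,L'$ be finite-dimensional semisimple $K$-algebras. The simple $(L,L')$-bimodules correspond to Galois orbits of pairs of simple modules over $\bar K$. So a bimodule is determined by its matrix, and every nonnegative matrix has an integer multiple which comes from a bimodule.

Put $L_0=A[\fp]$ and $L_r=B[\fp]$. For $0<i<r$, let $L_i$ be the commutative \'etale $K$-algebra with Galois set $S_i$. Choose $(L_{i-1},L_i)$-bimodules $P_i$ with matrices $m_iM_i$, and put $n=\prod m_i$. Then $P_1\otimes_{L_1}\dots\otimes_{L_{r-1}}P_r\cong L_r^n$ as $(L_0,L_r)$-bimodules. The semisimple algebras $\Lambda_i=\End_{L_i}(P_1\otimes\dots\otimes P_i)$ form a chain
\[
A[\fp]\to\Lambda_1\subset\dots\subset\Lambda_r=\mathrm M_n(B[\fp])
\]
with matrices $m_iM_i$, whose composite is induced by $\phi$.

Let $C_i$ be the inverse image of $\Lambda_i$ in $\mathrm M_n(B)$. It contains $\fp\mathrm M_n(B)$. Its localization at $\fp$ maps onto $\Lambda_i$, with kernel the radical $\mathfrak r$ of $\mathrm M_n(B)_\fp$. Some power of $\mathfrak r$ lies in $\fp\mathfrak r$, so $C_i[\fp]=\Lambda_i$.
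\end{proof}

\begin{prop}\label{crit}
Let $\phi\colon A\to B$ be semisimple. Suppose that every $M_\fp(\phi)$ is positively factorable, with bijection $\beta_\fp$. Then $A\asymp B$.

Given dense open sets $U_\fp\subset V(\fp)$, the equivalence can be chosen so that its bijection at each closed point $x$ is a specialization of some $\beta_\fp$ with $x\in U_\fp$.
\end{prop}
\begin{proof}
All cuts are taken under $A$. We have $B^X=A$ and $B^\emptyset=B$. Let $\Sigma$ be closed and nonempty, and let $\fp$ be one of its generic points. Apply Lemma~\ref{fact} to $B^\Sigma\to B$ and the given factorization at $\fp$. Choose $U\subset U_\fp$, nonempty and open in $\Sigma$, on which Lemma~\ref{spread} applies to the resulting morphisms. Put $\Sigma'=\Sigma-U$ and consider
\[
B^\Sigma\leftarrow(B^\Sigma)^{\Sigma'}\to C_1^{\Sigma'}\to\dots\to C_r^{\Sigma'}\leftarrow B^{\Sigma'}.
\]
By \eqref{cut}, every arrow is semisimple. Its matrix is the identity on $\Sigma'$, a positive scalar off $\Sigma$, and triangular on $U$. Lemma~\ref{tri} gives $B^\Sigma\asymp B^{\Sigma'}$. The bijection is a specialization of $\beta_\fp$ over $U$, and the identity elsewhere. Repeat with $\Sigma'$ in place of $\Sigma$. Since $X$ is Noetherian, we pass from $X$ to $\emptyset$ in finitely many steps.
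\end{proof}

\subsection{Descending a family}
Our families will be parametrized by varieties $Y$, whereas the components of $T\q W$ are quotients $Y/\Gamma$, which may be singular. The next lemma bridges this gap. Its interleaving of algebras is modelled on the intertwining arguments familiar from the theory of AF algebras.

\begin{lem}\label{desc}
Let a finite group $\Gamma$ act on an affine variety $Y$, and let $X=Y/\Gamma$. There is a semisimple morphism $\cO(Y)\to C$ of finite type $\cO(X)$-algebras such that $|S_\fq(C)|=1$ for every $\fq$.
\end{lem}
\begin{proof}
Put $A_d=(\cO(Y)\otimes\End(\C[\Gamma]^{\otimes d}))^\Gamma$ for $d\ge1$. Its simple modules at a geometric point $y$ are $\mathrm{Hom}_{\Gamma_y}(\rho,\C[\Gamma]^{\otimes d})$, with $\rho\in\Irr\Gamma_y$. The inclusion $\cO(Y)\to\cO(Y)\rtimes\Gamma\cong A_1$ is semisimple, and so are the maps $A_d\to A_{d+1}$, $a\mapsto a\otimes1$. The matrices of the latter have entries $[\Gamma:\Gamma_y]\dim\rho\,\dim\rho'$. They therefore factor, with positive entries, through a set with one element.

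We prove the following by induction on $d\ge0$. \emph{If $\Sigma\subset X$ is closed and $\dim\Sigma<d$, then for some $m$ the map $A_1\to\mathrm M_m(A_{d+1})$ factors through a semisimple morphism $A_1\to C$ with $|S_\fq(C)|=1$ for $\fq\in\Sigma$.} For $d=0$, the set $\Sigma$ is empty and we take $C=A_1$.

Suppose that $\dim\Sigma\le d$. Apply Lemma~\ref{fact} to $A_{d+1}\to A_{d+2}$ at every generic point of $\Sigma$, with a common $n$. Intersect the resulting subalgebras to obtain $C'\subset\mathrm M_n(A_{d+2})$. By Lemma~\ref{spread} there is a closed $\Sigma'\subset\Sigma$, of dimension less than $d$, such that $A_{d+1}\to C'$ is semisimple off $\Sigma'$ and $|S_\fq(C')|=1$ on $\Sigma-\Sigma'$. The induction hypothesis for $\Sigma'$ gives
\[
A_1\to C''\to\mathrm M_m(A_{d+1})\to\mathrm M_m(C')\subset\mathrm M_{mn}(A_{d+2}).
\]
Let $C$ be the cut of $\mathrm M_m(C')$ along $\Sigma'$, taken under $C''$. By \eqref{cut} it has the required properties. The lemma is the case $\Sigma=X$.
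\end{proof}

\subsection{Making a factorization positive}

\begin{lem}\label{pos}
Let $M$ be a factorable matrix with source $\Q^S$. Let $s_0\in S$ be a fixed point such that all entries of $Ms_0$ are positive. Assume that $S=\{s_0\}$ or that $S$ has a second fixed point $s_1$. Define
\[
M^{(N)}s_0=Ms_0,\qquad M^{(N)}s=Ms+N\,Ms_0\quad(s\ne s_0).
\]
For all large $N$, the matrix $M^{(N)}$ is positively factorable, with the same bijection as $M$.
\end{lem}
\begin{proof}
We may assume that $s_1$ exists. Identify the target set with $S$ by the given bijection. All triangular matrices in this proof have the identity bijection. Let $\cP$ be the monoid generated by the nonnegative ones.

Put $S'=S-\{s_0\}$, and let $\one_O$ denote the sum of the elements of a subset $O$, with $\one=\one_{S'}$. Write $\Q^{S'}=I\oplus I^\perp$, where $I$ consists of the invariant vectors and $I^\perp$ of the vectors with sum zero on each orbit. For $b,y\in I$ and an invertible matrix $L$ on $\Q^{S'}$, put
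\[
a(b,L)=\begin{pmatrix}1&0\\ b&L\end{pmatrix},\qquad n(y)=\begin{pmatrix}1&y^{\sf T}\\0&1\end{pmatrix}.
\]
Let $\cQ$ be the set of $L$ such that, for some $b\in I$ and rational $c>0$,
\[
n(\one)^{-1}a(b,cL)\,n(\one)=
\begin{pmatrix}1-\one^{\sf T}b&\one^{\sf T}-\one^{\sf T}(b\one^{\sf T}+cL)\\ b&b\one^{\sf T}+cL\end{pmatrix}\in\cP.
\]
It is a monoid. Taking $b=0$ and $c$ small shows that $\cQ$ contains all nonnegative triangular matrices. Taking $b=s_1/2$ and $c=1$ shows that it contains $1-\frac12s_1\one^{\sf T}$.

\emph{Step 1: $\cQ$ contains $\mathrm{GL}^+(I)\times\{1\}$}, where $+$ means positive determinant. Doubling row $s_1$ of the last matrix gives $1-s_1(\one-s_1)^{\sf T}\in\cQ$. Take powers and multiply by nonnegative matrices. For each orbit $O\neq\{s_1\}$ in $S'$ we obtain
\[
x_O(t)=1+t\,|O|^{-1}s_1\one_O^{\sf T}\in\cQ\qquad(t\in\Q).
\]
Also $y_O(t)=1+t\,\one_Os_1^{\sf T}\in\cQ$ for $t>0$. These matrices are trivial on $I^\perp$ and elementary on $I$. Since $x_O(-1/t)y_O(t)$ has order $6$, we get $y_O(-t)\in\cQ$. Together with the positive scalings of $s_1$, they generate $\mathrm{GL}^+(I)$.

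\emph{Step 2: the Schur complement lies in $\cQ$.} After scaling row $s_0$ we have $M=a(u,L)n(x)$, with $u,x\in I$ and all entries of $u$ positive. On $I^\perp$ we have $L=M$, a product of restrictions of triangular matrices on $\Q^{S'}$. Adding a constant to all entries of a block between two different orbits does not change such a restriction. So we may take these triangular matrices nonnegative, and $L$ agrees on $I^\perp$ with a product $L'\in\cQ$ of such matrices. Both $L'$ and $L$ have positive determinant on $I$, the latter because $M$ has positive determinant on invariant vectors. Step 1 gives $L\in\cQ$.

\emph{Step 3.} Choose $P=n(\one)^{-1}a(b,cL)n(\one)\in\cP$, and a rational $\epsilon>0$ with $u-\epsilon b\ge0$. Put $c'=(\epsilon c)^{-1}$. Then
\[
a(u,L)\,n(c'\one)=a(u-\epsilon b,\epsilon)\,n(\one)\,P\,a(0,c')\in\cP.
\]
We obtain $M^{(N)}=a(u,L)n(x+N\one)$ on multiplying by $n(x+(N-c')\one)$, which lies in $\cP$ for large $N$.
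\end{proof}

\section{Characters of the stabilizers}

\subsection{Cosets of Weyl groups}
Let $\Psi$ be a reduced root system and $E\in\Irr W(\Psi)$. If $\Psi$ is irreducible, the stabilizer $\Aut(\Psi)_E$ is isomorphic to $W(\Psi)$, $W(\Psi)\times\{\pm1\}$, $W(B_n)$ or $W(F_4)$. All characters of these groups are rational. The quotient by $W(\Psi)$ is $1$, $\Z/2$ or $S_3$, and has trivial Schur multiplier. So $E$ extends to $\Aut(\Psi)_E$. Choose extensions, compatibly with isomorphisms of pairs $(\Psi,E)$, and denote their characters by $\tilde E$.

In general, let $w\in\Aut(\Psi)$. Choose an irreducible component $\Psi_i$ in each $w$-orbit of components. Let $m_i$ be the length of the orbit, and put $w_i=w^{m_i}|_{\Psi_i}$. Tensor induction extends $E$ to $\Aut(\Psi)_E$, with character
\begin{equation}\label{prod}
\tilde E(w)=\prod_i\tilde E_i(w_i),
\end{equation}
where $E_i$ is the factor of $E$ on $W(\Psi_i)$.

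A \emph{class} in the coset $W(\Psi)w$ will mean a $W(\Psi)$-conjugacy class. The set of classes is the product of the sets of classes in the cosets $W(\Psi_i)w_i$. The functions $\tilde E$, with $E$ stable under $w$, form a basis of the class functions on the coset.

Since $E$ occurs once in $X_E$, there is a unique compatible action on $X_E$ of the diagram automorphisms fixing $E$ which gives $\tilde E$ on that constituent. Let $\chi_E$ be the resulting character of $\Aut(\Psi)_E$. It satisfies the analogue of \eqref{prod}. On each coset the $\chi_E$ form a second basis, related to the first by a rational unitriangular matrix.

Let $\Psi^w$ be the parabolic subsystem of roots orthogonal to the fixed space of $w$. Call $w$ \emph{elliptic} if it has no nonzero fixed vector in the span of $\Psi$. Thus $w$ is elliptic on $\Psi^w$. A class function $f$ on $W(\Psi^w)w$, extended by zero, \emph{induces} the function $|W(\Psi^w)|^{-1}\sum_{g\in W(\Psi)}g\cdot f$ on $W(\Psi)w$. The use of elliptic elements below follows a standard pattern; see \cite{CH} for the twisted theory.

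\begin{lem}\label{coset}
To each pair $(\Psi,w)$ one can attach a class function $f_{\Psi,w}$ on $W(\Psi)w$ and a unipotent class $u_{\Psi,w}$, compatibly with isomorphisms, so that the following hold.
\begin{enumerate}
\item[(a)] $f_{\Psi,w}$ is induced from $f_{\Psi^w,w}$, and $u_{\Psi,w}$ contains $u_{\Psi^w,w}$. The latter is nontrivial if $\Psi^w\neq\emptyset$. Also $f_{\emptyset,1}=1$.
\item[(b)] For each coset, the matrix expressing the functions $f_{\Psi,w}$, one for each class, in the basis $\tilde E$ is a diagonal matrix of signs times a factorable matrix. The signs are $+1$ for the trivial coset. The factorization is compatible with isomorphisms of cosets, and its bijection sends $w$ to an $E$ with $u_E=u_{\Psi,w}$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Symmetries.} Let $\Psi$ be irreducible, and let $\mathcal N$ be the normalizer of a coset in $\Aut(\Psi)$. If the coset is nontrivial, it generates $\mathcal N$. Then $\mathcal N$ fixes all its classes and all stable $E$. If the coset is trivial and $\mathcal N$ moves $E$, then $\Psi$ has type $D_{2m}$ and, up to a diagram automorphism, $u_E$ is very even. Such a class is attached to $E$ alone and is regular in a proper Levi subgroup. So $X_E$ is induced, and $\chi_E$ vanishes on elliptic elements. In all cases $\mathcal N$ fixes every $\chi_E$ which is nonzero on the elliptic set, and hence fixes every elliptic class.

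\emph{Definition.} For irreducible $\Psi$, choose representations $E(w)$, one for each elliptic class of the coset, such that the $\chi_{E(w)}$ restrict to a basis of the class functions on the elliptic set. By the preceding paragraph, this can be done compatibly with isomorphisms. The class $u_{E(w)}$ is nontrivial. Otherwise $X_{E(w)}$ would be induced from the empty subsystem, so $\chi_{E(w)}$ would be supported on conjugates of diagram automorphisms, which are not elliptic.

For arbitrary $\Psi$ and elliptic $w$, let $E(w)$ be the $w$-stable representation with factors $E(w_i)$. Put $f_{\Psi,w}=\chi_{E(w)}$ and $u_{\Psi,w}=u_{E(w)}$. For arbitrary $w$, use (a) as the definition.

The function $f_{\Psi,w}$ is the product of the $f_{\Psi_i,w_i}$, as in \eqref{prod}. Indeed, its value at $x$ is a sum over the fixed points of $x$ in $W(\Psi)/W(\Psi^w)$, and this fixed set is the product of the fixed sets of the $x_i$. So it suffices to prove (b) for irreducible $\Psi$. In general we pad the factorizations to a common length and take tensor products.

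\emph{The functions form a basis.} Fix $w$. Some combination of the $f_{\Psi^w,x}$, with $x\in W(\Psi^w)w$ elliptic on $\Psi^w$, agrees on the elliptic set with the indicator function of the class of $w$. These $x$ have $\Psi^x=\Psi^w$, and the other elements of $W(\Psi^w)w$ have a larger fixed space than $w$. Induce, and use descending induction on the dimension of the fixed space. It follows that the $f_{\Psi,x}$ span all class functions on the coset. By counting, they form a basis.

\emph{The matrix has blocks.} Choose a chamber whose closure contains a general fixed vector of $w$. Then $\Psi^w$ is standard, and $w\in W(\Psi^w)\gamma$ for a diagram automorphism $\gamma$ preserving $\Psi^w$. The function $f_{\Psi,w}$ is the trace, on the coset, of the module induced from the $\mathbb H(\Psi^w)\rtimes\langle\gamma\rangle$-module $X_{E(w)}$. This induced module is tempered, with the central character belonging to $u_{\Psi,w}$. Hence $f_{\Psi,w}$ is a combination of those $\chi_E$ for which $u_E=u_{\Psi,w}$. The coefficients are rational, and nonnegative on the trivial coset.

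Thus the matrix expressing the $f_{\Psi,w}$ in the basis $\chi_E$ has one invertible block for each unipotent class that occurs. In a block of size at least two, $\mathcal N$ fixes every $\chi_E$, hence every $f_{\Psi,w}$, hence every class. That block is factorable by \S\ref{mat}. A block of size one is a sign times a positive number. Compose with the unitriangular passage from $\chi_E$ to $\tilde E$, and move the signs to the left by conjugation. This gives an $\mathcal N$-equivariant factorization, which we transport to all isomorphic cosets.
\end{proof}

\subsection{The groups $W_Y$}
We return to the notation of Section 1. Write $\Conj$ for the set of conjugacy classes of a group. For $w\in W_Y$ put $u(w,Y)=u_{\Phi_Y,w}$. If $Y'$ is the component of the fixed set $T^w$ which contains $Y$, then
\begin{equation}\label{roots}
\Phi_{Y'}=(\Phi_Y)^w,
\end{equation}
because $Y'$ is a coset of $(T^w)^\circ$. So $u(w,Y)$ contains $u(w,Y')$.

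\begin{prop}\label{char}
Assume {\rm(A)}. There are virtual characters $v(w,Y)\in\Q^{\Irr W_Y}$, for $w\in W_Y$, which depend only on $(w,W_Y,\Phi_Y)$, are compatible with $W$-conjugation, and have these properties.
\begin{enumerate}
\item[(a)] $v(1,Y)$ is the regular character.
\item[(b)] $v(w,Y)=\Ind_{W_{Y'}}^{W_Y}v(w,Y')$, with $Y'$ as above.
\item[(c)] The matrix $M_Y\colon\Q^{\Conj W_Y}\to\Q^{\Irr W_Y}$, $w\mapsto v(w,Y)$, is factorable for the action of $N_Y$. Its bijection sends $w$ to a representation whose restriction to $W(\Phi_Y)$ contains some $E$ with $u_E=u(w,Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
Regard $f_{\Phi_Y,w}$ as a function on $W_Y$ supported on $W(\Phi_Y)w$, and put
\[
v^0(w,Y)=|W(\Phi_Y)|^{-1}\sum_{g\in W_Y}g\cdot f_{\Phi_Y,w}.
\]
These class functions satisfy (a) and (b), by \eqref{roots} and Lemma~\ref{coset}(a). Their coefficients in the basis $\Irr W_Y$ lie in $\Q(\zeta)$, where $\zeta$ is a primitive $|W|$-th root of unity.

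Choose a $\Q$-linear map $\ell\colon\Q(\zeta)\to\Q$ which, applied entry by entry, sends the character table of every abelian subgroup of $W$ to an invertible matrix. Such a map exists. The determinants are polynomials on $\mathrm{Hom}_\Q(\Q(\zeta),\C)$ which are nonzero at the inclusion, and the rational points are Zariski dense. Scale $\ell$ so that $\ell(1)=1$. Define $v(w,Y)$ by applying $\ell$ to the coefficients of $v^0(w,Y)$. This preserves (a), (b) and compatibility with conjugation.

For (c), let $N'$ be the stabilizer in $N_Y$ of a base of $\Phi_Y$, and put $\Gamma=N'\cap W_Y$. Then
\[
N_Y=W(\Phi_Y)\rtimes N',\qquad W_Y=W(\Phi_Y)\rtimes\Gamma,
\]
and (A) implies that $\Gamma$ is central in $N'$. By Clifford theory the irreducible characters of $W_Y$ are
\[
\rho_{E,\psi}=\Ind_{W(\Phi_Y)\rtimes\Gamma_E}^{W_Y}(\tilde E\otimes\psi),
\]
with $E$ taken modulo $\Gamma$ and $\psi\in\Irr\Gamma_E$. For $\gamma\in\Gamma_E$, Fourier inversion gives
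\[
b_{E,\gamma}:=\sum_{g\in\Gamma}g\cdot(\tilde E|_{W(\Phi_Y)\gamma})=\sum_\psi\psi(\gamma)^{-1}\rho_{E,\psi}.
\]

Take the direct sum over $\gamma\in\Gamma$ of the matrices of Lemma~\ref{coset}(b), and pass to $\Gamma$-orbits. The result expresses the $v^0(w,Y)$ in the basis $b_{E,\gamma}$. It has the form $\Delta M'$, where $M'$ is factorable for $N'$, and $\Delta$ is an equivariant matrix of signs equal to $+1$ where $\gamma=1$.

Thus $M_Y=R\Delta M'$, where $R$ has one block $(\ell(\psi(\gamma)^{-1}))_{\psi,\gamma}$ for each $\Gamma$-orbit of $E$. These blocks are invertible. The stabilizer of a block in $N'$ acts trivially on its rows and columns, since $\Gamma$ is central and the extensions $\tilde E$ are compatible with isomorphisms. A block of $R\Delta$ of size one has $\Gamma_E=1$, and so equals $1$. By \S\ref{mat}, $R\Delta$ is factorable block by block. Its bijection preserves the orbit of $E$, which proves (c).
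\end{proof}

\section{The case where Condition (A) holds}

In this section $A=\cO(T)\rtimes W$, and (A) is assumed. Write $Z_j=Y_j/\Gamma_j$, where $Y_j$ is a component of $T^{w_j}$ and $\Gamma_j$ is the stabilizer of $(w_j,Y_j)$ in $W$.

Let $h_j$ be a Jacobson--Morozov cocharacter of $u(w_j,Y_j)$, and label $Z_j$ by the unipotent class of $H$ containing $u(w_j,Y_j)$. Cocharacters belonging to the same class of $H$ are $W$-conjugate. After conjugating the pairs $(w_j,Y_j)$, we may assume that $h_j$ depends only on the label. We have $h_0=1$.

The group $\Gamma_j$ preserves $u(w_j,Y_j)$. So it moves $h_j$ within its orbit under $W(\Phi_{Y_j})$, a group which fixes $Y_j$ pointwise. Therefore $t\mapsto W\cdot h_j(\tau)t$ is $\Gamma_j$-invariant on $Y_j$. This defines the finite morphism $\pi_\tau$.

\begin{lem}\label{one}
Part {\rm(1)} of Theorem~\ref{main} is true. More precisely, there is an equivalence $\cO(T\q W)\asymp A$ whose bijection sends $(w,t)$ to a module $[t,\rho]$ such that $\rho|_{W(\Phi_t)}$ contains some $E$ with $u_E=u(w,t)$.
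\end{lem}
\begin{proof}
Every prime $\fp$ of $k$ is the image of the generic point of some $Y$. Then $S_\fp(A)=\Irr W_Y$ and $S_\fp(\cO(T\q W))=\Conj W_Y$. The Galois group acts on both through its quotient $N_Y/W_Y$.

Lemma~\ref{pos} applies to $M_Y$, with $s_0$ the identity class. Indeed, if $\Phi_Y\ne\emptyset$, the trivial and determinant characters are two fixed points of $\Irr W_Y$, which is isomorphic to $\Conj W_Y$ as an $N_Y$-set by Proposition~\ref{char}(c). If $\Phi_Y=\emptyset$, then $N_Y$ acts trivially by (A). Only finitely many triples $(N_Y,W_Y,\Phi_Y)$ occur. So we can choose $N$ such that every $M_Y^{(N)}$ is positively factorable, and such that $v(w_j,Y_j)+Nv(1,Y_j)$ has positive coefficients for all $j\ge1$.

For $j\ge1$, let $\sigma_j$ be a representation of $W_{Y_j}$ whose character is a positive multiple of this last virtual character. Let $\sigma_0$ be the trivial representation of $W_T=1$. The module
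\[
\Ind_{\cO(T)\rtimes W_{Y_j}}^A(\cO(Y_j)\otimes\sigma_j)
\]
is free over $\cO(Y_j)$, and defines a morphism $A\to\mathrm M_{n_j}(\cO(Y_j))$. Its fibre at a geometric point $t$ is the semisimple module $[t,\Ind_{W_{Y_j}}^{W_t}\sigma_j]$. By Proposition~\ref{char}, the class of this fibre is a fixed positive multiple of the column of $M^{(N)}_Y$ indexed by $w_j$, where $Y$ is the closure of $t$. In particular it depends only on the image of $t$ in $Z_j$.

Apply Lemma~\ref{desc} to $(Y_j,\Gamma_j)$ to obtain $\cO(Y_j)\to C_j$. We get morphisms
\[
A\xrightarrow{\ \phi\ }B:=\bigoplus_j\mathrm M_{n_j}(C_j)\longleftarrow\bigoplus_j\cO(Z_j)=\cO(T\q W).
\]
The right arrow is spectrum preserving, since $B$ has exactly one simple module over each point of $T\q W$. The morphism $\phi$ is semisimple, and $M_\fp(\phi)$ is $M_Y^{(N)}$ times a positive diagonal matrix. Proposition~\ref{crit} gives $A\asymp B$, and Theorem~\ref{known} gives part (1).

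In Proposition~\ref{crit}, take $U_\fp$ to be the image of the open set of $t\in Y$ with $W_t=W_Y$ and $\Phi_t=\Phi_Y$. Specialization to such a point is the identity on $\Conj W_Y$ and on $\Irr W_Y$. The last assertion now follows from Proposition~\ref{char}(c).
\end{proof}

\begin{lem}\label{four}
Parts {\rm(4)} and {\rm(5)} of Theorem~\ref{main} are true.
\end{lem}
\begin{proof}
For $t\in Y_j$ the class $u(w_j,t)$ contains $u(w_j,Y_j)$, so it has cocharacter $h_j$. By Lemma~\ref{one} and Theorem~\ref{known}, $\mu(w_j,t)$ has infinitesimal character $W\cdot h_j(\sqrt q)t$, and it is tempered exactly when $t\in T_{\rm cpt}$.
\end{proof}

\begin{lem}
Parts {\rm(2)} and {\rm(3)} of Theorem~\ref{main} are true.
\end{lem}
\begin{proof}
Put $d_\tau=\prod_{\alpha\in\Phi}(\alpha-\tau^2)\in k$. Let $R_0\subset X$ be the union of the images of those $Y_j$ with $j\ge1$ and $\Phi_{Y_j}=\emptyset$. Let $I$ be its ideal, and define $\fX_\tau$ by the ideal $d_\tau I$. The coordinate ring of the family is an extension of $k[\tau^{\pm1}]/(d_\tau)$ by $(k/I)[\tau^{\pm1}]$. Both are flat over $\C[\tau^{\pm1}]$, since $k$ is a domain and no specialization of $d_\tau$ is zero. So the family is flat.

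If $\Phi_{Y_j}=\emptyset$, then $h_j=1$. Otherwise $u(w_j,Y_j)$ is nontrivial, so $\langle\alpha,h_j\rangle=2$ for some $\alpha\in\Phi_{Y_j}$, and $d_\tau$ vanishes on $\pi_\tau(Z_j)$. Conversely, a component $Y$ of $\ker\alpha$ is a component of $T^{s_\alpha}$, with $\Phi_Y=\{\pm\alpha\}$ and cocharacter $\alpha^\vee$. The sets $\alpha^\vee(\tau)Y$ cover $\{\alpha=\tau^2\}$. Hence
\[
\pi_\tau(T\q W-T/W)=(\fX_\tau)_{\rm red}.
\]
Together with Lemma~\ref{four}, this proves (3).

Let $\tau\in\{1,\sqrt q\}$. The function $d_{\sqrt q}$ has simple zeros along divisors of $T$. The function $d_1$ has double zeros along the components of the subgroups $\ker\alpha$, and an $s_\alpha$-invariant function vanishes to even order along each of these. In both cases $(d_\tau)$ is therefore a radical ideal of $k$. If $\Phi_{Y_j}=\emptyset$, each root is either nonconstant on $Y_j$ or equal there to a root of unity other than $1$. So $d_\tau$ is not a zero divisor modulo $I$, and $d_\tau I=(d_\tau)\cap I$ is radical. Thus $\fX_1$ and $\fX_{\sqrt q}$ are reduced.

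Each fibre of $\pi_{\sqrt q}$ has exactly one point in $T/W$. By (4), $\fX_{\sqrt q}$ is therefore the locus where the induced representation has two inequivalent constituents. Exactly one constituent, counted with multiplicity, is generic for a given Whittaker datum \cite{Rod}. So this locus is $\mathfrak R$.
\end{proof}

\section{Groups which satisfy Condition (A)}

\begin{proof}[Proof of Proposition~\ref{list}]
Suppose that $c$ is a locally constant $W$-invariant function from $\widetilde T$ to an abelian group, and that each $c(\cdot,t)$ is a homomorphism on $W_t$ with kernel $W(\Phi_t)$. Then (A) holds. For if $t\in Y$ is general, $w\in W_Y$ and $n\in N_Y$, we have
\[
c(nwn^{-1},t)=c(w,n^{-1}t)=c(w,t).
\]

(a) Choose a finite central cover of $H$ with simply connected derived group. Put $c(w,t)=w(\tilde t)\tilde t^{-1}$, where $\tilde t$ is any lift of $t$. The kernel is the stabilizer of $\tilde t$, which is $W(\Phi_t)$ by Steinberg's connectedness theorem. For the connectedness of $H$ when $G$ has connected centre, see \cite{Roc,ABPS1}.

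(b) Use instead a cover of $G^\vee$ by a product of a torus and groups $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$. Let $c(w,t)$ be the tuple of elements $w(\tilde x)\tilde x^{-1}$, for $x=t$ and for each $x$ in the image of $\hat\lambda$. In this cover, every subset of a maximal torus has connected centralizer. So the kernel is again $W(\Phi_t)$.

(c) A point $t$ represents a character $\chi_1\otimes\dots\otimes\chi_n$ of $\mathcal T$. On a negative cycle of a signed permutation $w\in W_t$, the $\chi_i$ all equal one character $\eta$ with $\eta^2=1$. Let $c(w,t)$ record, for each such $\eta$, the parity of the number of these cycles. For $\mathrm{Sp}_{2n}$ omit $\eta=1$. This parity is also that of the number of sign changes of $w$ on $\{i:\chi_i=\eta\}$, so $c$ has the required properties.

(d) If $W$ is abelian, (A) is immediate. Otherwise $W$ contains the rotation of order $3$, whose fixed subgroup in $T$ is the centre of $\mathrm{SL}_3\subset\mathrm G_2$. Then $H$ is $\mathrm{SL}_3(\C)$ or $\mathrm G_2(\C)$, and (a) applies.
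\end{proof}

\section{A case where the equivalence does not exist}

\subsection{The group}
A maximal torus of $\mathrm{Spin}_8(\C)$ is
\[
T_1=\{(x_1,x_2,x_3,x_4;r)\in(\C^\times)^5: r^2=x_1x_2x_3x_4\}.
\]
Its Weyl group is generated by the permutations of the $x_i$ and by even products of the sign changes $x_i\mapsto x_i^{-1}$, $r\mapsto r/x_i$. The centre of $\mathrm{Spin}_8(\C)$ is generated by $c=(1,1,1,1;-1)$ and $z=(-1,-1,-1,-1;1)$. Let $G$ be the split group with
\[
G^\vee=\frac{\mathrm{Spin}_8\times\mathrm{Spin}_8\times\C^\times\times\C^\times}{\langle(c,c,1,1),\ (z,1,-1,1),\ (1,z,1,-1)\rangle}.
\]
If $a,b$ are the last two coordinates, then $x=a^2$ and $y=b^2$ are units of $k$.

The group $\mathfrak o_F^\times$ has a character of order two. So we can choose $\hat\lambda$ with image generated by $(s,s,1,1)$, where $s=(1,1,-1,-1;1)$. Call the index sets $\{1,2\}$ and $\{3,4\}$ in each spin factor \emph{blocks}. Then $W$ consists of the elements of $W(B_2)^4$ whose numbers of sign changes in the four blocks all have the same parity. The elements of even parity form an abelian subgroup $W^0=W(D_2)^4$ of index two.

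Let $t_*=(1,-1,1,-1;1)$, and let $Y_*\subset T$ be the image of $\{(t_*,t_*)\}\times(\C^\times)^2$.

\begin{lem}\label{other}
If $Y$ is not contained in a conjugate of $Y_*$, then $\Conj W_Y$ and $\Irr W_Y$ are isomorphic $N_Y$-sets.
\end{lem}
\begin{proof}
By Brauer's permutation lemma, it suffices to show that the image of $N_Y$ in the outer automorphism group of $W_Y$ has order at most two. This is clear if $W_Y\subset W^0$.

Otherwise choose $\gamma\in W_Y-W^0$. Modulo $W_Y$, we need only consider $n\in N_Y\cap W^0$. Such an $n$ centralizes $W^0$. In each block, $[n,\gamma]$ is the double sign change if $n$ interchanges the two indices, and is trivial otherwise. So the action of $n$ on $W_Y$ is determined by the set of blocks in which it interchanges the indices.

Lift $Y$ to an irreducible subvariety $\tilde Y$ of $T_1^2\times(\C^\times)^2$. Since $W$ does not move $a$ or $b$, the element $\gamma$ fixes all the coordinates $x_i$ on $\tilde Y$. At a general point of $\tilde Y$, each block therefore has one of three types:
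\begin{enumerate}
\item[(i)] exactly one of its coordinates is $\pm1$;
\item[(ii)] its coordinates are both $1$ or both $-1$;
\item[(iii)] its coordinates are $1$ and $-1$, in some order.
\end{enumerate}
The variety $n\tilde Y$ is a translate of $\tilde Y$ by an element of the kernel of the covering. This element multiplies the coordinates $x_i$ of the two spin factors by signs $\epsilon_1(n)$ and $\epsilon_2(n)$.

A block of type (i) or (ii) in factor $m$ forces $\epsilon_m(n)=1$. In a block of type (i), $n$ does not interchange the indices. In a block of type (ii), the transposition lies in $W_Y$, so we may assume the same. In a block of type (iii), $n$ interchanges the indices exactly when $\epsilon_m(n)=-1$. Hence the outer action of $n$ is determined by $(\epsilon_1(n),\epsilon_2(n))$. This pair takes at most two values unless all four blocks have type (iii).

In that last case, transpositions and double sign changes within blocks carry $Y$ into $Y_*$.
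\end{proof}

\begin{lem}\label{special}
The image of $Y_*$ in $X$ has function field $\C(x,y)$, and $N_{Y_*}/W_{Y_*}$ is the Galois group of $\C(a,b)$ over $\C(x,y)$. This group fixes $8$ elements of $\Conj W_{Y_*}$ and $4$ elements of $\Irr W_{Y_*}$.
\end{lem}
\begin{proof}
The coordinates $(a,b)$ identify $Y_*$ with $(\C^\times)^2$. For $\sigma=(12)(34)$ we have $\sigma t_*=zt_*$. So $(\sigma,1)$ and $(1,\sigma)$ act on $Y_*$ by $a\mapsto-a$ and $b\mapsto-b$. Since $x$ and $y$ are $W$-invariant, the first assertion follows.

The group $W_{Y_*}$ consists of the sign changes $(\xi,\xi')\in\mathbb F_2^4\times\mathbb F_2^4$ with
\[
\xi_1+\xi_2=\xi_3+\xi_4=\xi'_1+\xi'_2=\xi'_3+\xi'_4=:\delta,\qquad\xi_2+\xi_4=\xi'_2+\xi'_4.
\]
It is abelian of order $16$, and contains $e_1=(1111,0000)$ and $e_2=(0000,1111)$. Conjugation by $(\sigma,1)$ adds $\delta e_1$, and conjugation by $(1,\sigma)$ adds $\delta e_2$. The fixed elements are the $8$ with $\delta=0$. The fixed characters are the $4$ which are trivial on $e_1$ and $e_2$.
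\end{proof}

\subsection{An invariant}
We need an invariant which detects this difference and survives deformation of central character. We use the idea of Larsen and Lunts \cite{LL}. Put $K=\C(x,y)$. For a smooth projective irreducible $K$-variety $P$, set $e(P)=1$ if none of $x,y,xy$ is a square in $K(P)$, and $e(P)=0$ otherwise.

By Bittner's theorem \cite{Bi}, the Grothendieck group of $K$-varieties is generated by the smooth projective ones, subject only to $[\emptyset]=0$ and the blow-up relations. Since $e$ is a stable birational invariant, it extends uniquely to an additive function on all $K$-varieties. By uniqueness, the extension is invariant under the automorphisms of $K$ which multiply $x$ and $y$ by constants.

Let $A$ be a finite type $k$-algebra. By Lemma~\ref{spread}, after adjoining a unit if necessary, $\Irr A$ is a finite disjoint union of irreducible varieties. Up to subdivision, this structure depends only on the underlying $\C$-algebra. Indeed, the trace functions $V\mapsto\mathrm{tr}(f|V)$, $f\in A$, are regular on each piece, finitely many of them separate points, and an injective morphism of complex varieties is piecewise an isomorphism onto its image.

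The functions $x,y$ map each piece to $(\C^\times)^2$. Define $e(A)$ to be the sum of the values of $e$ on the generic fibres of these maps.

\begin{lem}\label{inv}
If $A$ and $B$ are geometrically equivalent finite type $k$-algebras, then $e(A)=e(B)$.
\end{lem}
\begin{proof}
Let $\phi\colon A\to B$ be spectrum preserving for filtrations $I_j$ and $J_j$. Its bijection sends $V\in\Irr(J_j/J_{j-1})$ to the unique composition factor of $\phi^*V$, up to isomorphism, which is not killed by $I_j$. In Lemma~\ref{spread}, shrink $U$ so that the images of all these ideals in $\Lambda_A$ and $\Lambda_B$ are generated by central idempotents. The bijection is then constant over $U'$, so it is an isomorphism of covers of $U$. Thus $e(A)=e(B)$.

Consecutive Morita equivalences can be composed, so we need only those between unital finite type algebras. Each of these is a composite of spectrum preserving moves, through the linking algebra \cite{ABPS3}.

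Finally, consider a deformation of central character. On an irreducible piece $P$ of $\Irr A$, the unit $x$ gives a nowhere vanishing regular function on $P\times\C^\times$. Such a function has the form $x_0\tau^m$, with $x_0$ a function on $P$. The same holds for $y$. Changing $\tau$ thus multiplies $x$ and $y$ on $P$ by constants, which does not change the contribution of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
Stratify $X$ so that the image of $Y_*$ is a union of strata. By Lemma~\ref{other}, over sufficiently small strata outside that image, the simple modules of $\cO(T\q W)$ and of $\cO(T)\rtimes W$ form isomorphic covers. Proper subvarieties of the image of $Y_*$ have empty generic fibre over $(\C^\times)^2$.

At the generic point of that image, each Galois orbit contributes the value of $e$ on a field between $K$ and $\C(a,b)$. This value is $1$ for a fixed point and $0$ otherwise. By Lemma~\ref{special},
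\[
e(\cO(T\q W))-e(\cO(T)\rtimes W)=8-4\ne0.
\]
The theorem follows from Lemma~\ref{inv} and Theorem~\ref{known}.
\end{proof}

\end{document}
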